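\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\gm}{\mathfrak m}
\newcommand{\rest}{{\restriction}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gen}{Gen}
\newenvironment{PROOF}[2][\proofname]
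 {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\square_{\text{#2}}$}}
 {\end{proof}}

\begin{document}

\title{Coherent systems of projections and uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35, 20K20; Secondary 03E05, 03E50, 20K30}
\keywords{ladder system uniformization, $\aleph_1$-separable groups,
coherent systems of projections, dual groups, Martin's axiom}

\begin{abstract}
Let $S$ be a stationary set of countable limit ordinals. We show in
$\mathbf{ZFC}$ that all $S$-ladder systems have $\aleph_0$-uniformization
exactly when all strongly $\aleph_1$-free abelian groups of cardinality
$\aleph_1$ with $\Gamma$-invariant at most $S$ have coherent systems of
projections. In particular, $\mathbf{MA}+\neg\mathbf{CH}$ gives such a system
for every $\aleph_1$-separable group of cardinality $\aleph_1$, which was
known under $\mathbf{PFA}$. The same conclusion is consistent with
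$\mathbf{GCH}$. If $V=L$, then some $\aleph_1$-separable group of cardinality
$\aleph_1$ is not a dual group, and has a coherent unbounded system of
projections but none with respect to a filtration. This answers four
questions from Eklof--Mekler--Shelah \cite{EMS93}.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}

Our general reference for almost free groups is the book \cite{EM02}.

An abelian group is $\aleph_1$-separable if each of its countable subsets lies
in a countable free direct summand. In the classical non-free examples the
projections onto these summands can moreover be chosen coherently
(Definition \ref{coh}). By Mekler \cite{Me87}, under $\mathbf{PFA}$ this is
so for every $\aleph_1$-separable group of cardinality $\aleph_1$. By
Eklof--Mekler--Shelah \cite{EMS93} there are counterexamples under
$\diamondsuit$, and also after adding Cohen reals. Eklof's classification of
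these groups \cite{Ek83} needs only $\mathbf{MA}+\neg\mathbf{CH}$, and the
following was left open in \cite[\S5]{EMS93}.

\begin{question}\label{q1}
Does $\mathbf{MA}+\neg\mathbf{CH}$ imply that every $\aleph_1$-separable
group of cardinality $\aleph_1$ has a coherent unbounded system of
projections?
\end{question}

Our main theorem says that it does. Ladder system uniformization already
suffices, it gives a coherent system with respect to any prescribed
filtration, and for strongly $\aleph_1$-free groups it is also necessary.
(Mekler's theorem also puts the groups in ``standard form''; we make no such
claim.) We settle as well the other two questions of \cite[\S5]{EMS93}, and
the one recorded in \cite[\S1]{EMS93}. In these, ``group'' means an
$\aleph_1$-separable group of cardinality $\aleph_1$.

\begin{question}\label{q2}
Is it consistent with $\mathbf{CH}$ that every group has a coherent unbounded
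system of projections?
\end{question}

\begin{question}\label{q3}
Must a group with a coherent unbounded system of projections have a coherent
system with respect to a filtration?
\end{question}

\begin{question}\label{q4}
Is it provable in $\mathbf{ZFC}$ that every group is a dual group?
\end{question}

\noindent The answer to Question \ref{q2} is yes, and one example in $L$
answers Questions \ref{q3} and \ref{q4} negatively. We know of no earlier
solution to any of the four.

The method comes from Po\'or and Shelah \cite{PS}, who derived from
uniformization that strongly $\aleph_1$-free groups of cardinality $\aleph_1$
are Whitehead. Their obstacle, and ours, is that a point of a ladder may have
a ladder of its own, so that the coloring to be uniformized depends on the
uniformizing function. They sort $\omega_1$ into $\omega$ ranks which are
treated one after another, they let a ladder point detect where the
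uniformized tail of the ladder begins, and they uniformize descriptions of
finite problems in place of their solutions. We use all three devices. For
one specially built group, an argument in $\omega$ stages with congruences
appears already in \cite[Lemma 6, Theorem 7]{EMS92}.

The theorem of \cite{PS} supplies each projection separately, whereas
coherence ties uncountably many of them together. The new algebraic point is
that a coherent system can be continued past a non-free limit stage if it
satisfies finitely many \emph{congruences} in each interval of a ladder
(Claim \ref{step}), and that congruences can always be met one level at a
time (Claim \ref{lift}).

In \S\ref{s1} we reduce the main theorem (Theorem \ref{main}) to a
combinatorial principle, and in \S\ref{s2} we show that this principle is
equivalent to uniformization. In \S\ref{s3} the same congruences are used to
force coherent systems without adding reals (Theorem \ref{gch}). The example
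is in \S\ref{s4} (Theorem \ref{nondual}).

\bigskip
\centerline{$*\qquad*\qquad*$}

\begin{notation}{\ }\\
1) Groups are abelian. $\Omega$ is the set of non-zero countable limit
ordinals, and $S$ is a stationary subset of $\Omega$.

\noindent
2) A \emph{retraction} onto a subgroup $B$ is a homomorphism to $B$ which is
the identity on $B$. For torsion-free $B$ we write $\bbQ B$ for
$\bbQ\otimes B$, and we extend homomorphisms $\bbQ$-linearly when needed.

\noindent
3) $B^*=\Hom(B,\bbZ)$. A \emph{dual group} is a group isomorphic to some
$B^*$.
\end{notation}

\begin{definition}\label{filt}{\ }\\
1) $G$ is \emph{$\aleph_1$-free} if its countable subgroups are free. A
\emph{filtration} of an $\aleph_1$-free group $G$ of cardinality $\aleph_1$
is a continuous $\subseteq$-increasing chain
$\langle G_\alpha:\alpha<\omega_1\rangle$ of countable subgroups with union
$G$, such that $G_0=0$ and every $G/G_{\alpha+1}$ is $\aleph_1$-free. Such a
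$G$ is \emph{strongly $\aleph_1$-free} if it has a filtration. Each
$G_\alpha$ is then pure in $G$.

\noindent
2) Given a filtration, put
\[
E=\{\delta\in\Omega:G_{\delta+1}/G_\delta\text{ is not free}\},
\qquad O=\omega_1\setminus E.
\]
So $\nu\in O$ iff $G/G_\nu$ is $\aleph_1$-free. If $G$ is
$\aleph_1$-separable, this holds iff $G_\nu$ is a direct summand of $G$.

\noindent
3) $\Gamma(G)\le S$ means that $E\setminus S$ is non-stationary. This does
not depend on the filtration, since two filtrations agree on a club.
\end{definition}

\begin{definition}\label{coh}{\ }\\
1) A \emph{coherent unbounded system of projections} of $G$ is a family of
retractions $\pi_i$ of $G$ onto countable free subgroups, such that every
countable subset of $G$ lies in some $\ran(\pi_i)$, and $\pi_j\pi_i=\pi_j$
whenever $\ran(\pi_j)\subseteq\ran(\pi_i)$.

\noindent
2) A \emph{coherent system with respect to a filtration} is a family of
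retractions $\pi_\nu:G\to G_\nu$ $(\nu\in O)$ with $\pi_\nu\pi_\mu=\pi_\nu$
for $\nu\le\mu$. It is in particular a coherent unbounded system.

\noindent
3) We call such a system \emph{tame} if for all $\delta\in\Omega$,
$z\in G_{\delta+1}$ and $N\ge1$, the coset $\pi_\nu(z)+NG$ is the same for
all large enough $\nu\in O\cap\delta$. (Tameness is needed only for the
application to dual groups.)
\end{definition}

\begin{definition}
An \emph{$S$-ladder system} is a family $\langle L_\delta:\delta\in S\rangle$
with $L_\delta$ a cofinal subset of $\delta$ of order type $\omega$. It has
\emph{$\aleph_0$-uniformization} if for any functions
$c_\delta:L_\delta\to\omega$ some $c:\omega_1\to\omega$ agrees with each
$c_\delta$ at all but finitely many points.
\end{definition}

\begin{fact}[see \cite{Fu,EM02}]\label{std}{\ }\\
1) A pure subgroup of finite rank of a free group is a finitely generated
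direct summand.\\
2) Countable subgroups of $\bbZ^\omega$ are free, and the canonical map
$B\to B^{**}$ is an isomorphism for countable free $B$.\\
3) The $\bbZ$-adic completion of a free group is pure-injective.\\
4) Free $\bbZ/N\bbZ$-modules are injective over $\bbZ/N\bbZ$.
\end{fact}

\section{Abelian groups}\label{s1}

\begin{definition}
We consider the following assertions about $S$.
\begin{enumerate}
\item[$(A)_S$] Every $S$-ladder system has $\aleph_0$-uniformization.
\item[$(B)_S$] Every strongly $\aleph_1$-free group of cardinality $\aleph_1$
has a tame coherent system with respect to each of its filtrations for which
$E\subseteq S$.
\item[$(C)_S$] Every strongly $\aleph_1$-free group $G$ of cardinality
$\aleph_1$ with $\Gamma(G)\le S$ has a coherent unbounded system of
projections.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
For every stationary $S\subseteq\Omega$,
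\[(A)_S\iff(B)_S\iff(C)_S.\]
\end{theorem}

Since $\mathbf{MA}+\neg\mathbf{CH}$ implies $(A)_\Omega$
(\cite{DS78}, \cite[VI.4.6]{EM90}), this answers Question \ref{q1}:

\begin{corollary}
Under $\mathbf{MA}+\neg\mathbf{CH}$, every $\aleph_1$-separable group of
cardinality $\aleph_1$ has a coherent system of projections with respect to
each of its filtrations.
\end{corollary}

$\mathbf{CH}$ refutes $(A)_\Omega$ by \cite{DS78}. So, by Theorem \ref{gch},
the restriction of $(B)_\Omega$ to $\aleph_1$-separable groups is strictly
weaker than $(A)_\Omega$. We do not solve the following.

\begin{problem}
Find a combinatorial equivalent of this restriction.
\end{problem}

\begin{proof}[Proof of $(B)_S\Rightarrow(C)_S\Rightarrow(A)_S$]
For the first implication it suffices to see that a group with
$\Gamma(G)\le S$ has a filtration with $E\subseteq S$. Take any filtration,
and a club $C\subseteq\Omega\cup\{0\}$ which contains $0$ and misses
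$E\setminus S$. For consecutive members $\gamma<\gamma'$ of $C$ choose
$\gamma=\beta_0<\beta_1<\cdots$ cofinal in $\gamma'$, with $\beta_n$ a
successor for $n\ge1$. Replace $G_\alpha$ by $G_{\beta_{n+1}}$ for
$\beta_n<\alpha\le\beta_{n+1}$. The result is a filtration in which $E$ has
become $E\cap C$.

Now assume $(C)_S$. Let $G$ be as there, and let
$0\to\bbZ\to G'\to G\to0$ be exact. The preimages of the $G_\alpha$
$(\alpha>0)$, together with $0$, form a filtration of $G'$ which shows
$\Gamma(G')\le S$. So the pure subgroup $\bbZ$ lies in a free summand of
$G'$, and the sequence splits. Thus every such $G$ is Whitehead. This implies
$(A)_S$ by \cite[Theorem 1.3]{PS}; that direction of the theorem goes back to
\cite{EMS92}.
\end{proof}

The rest of the section proves $(A)_S\Rightarrow(B)_S$, assuming Theorem
\ref{feed} below. Fix $G$ and a filtration, and let $G_{\omega_1}=G$. Up to
and including Claim \ref{lin} we work in $\mathbf{ZFC}$.

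\begin{definition}\label{approx}{\ }\\
1) An \emph{approximation of height} $\alpha\le\omega_1$ is a family $\pi$ of
retractions $\pi_\nu:G_\alpha\to G_\nu$ $(\nu\in O$, $\nu\le\alpha)$ such
that $\pi_\nu\pi_\mu=\pi_\nu$ for $\nu\le\mu$, and \ref{coh}(3) holds for all
limit $\delta<\alpha$. Its restriction to a height $\beta\le\alpha$ is written
$\pi\rest\beta$. The union of an increasing chain of approximations (with
$\pi_\alpha=\mathrm{id}$ added if its height $\alpha$ is in $O$) is an
approximation.

\noindent
2) When a modulus $N$ is understood, a bar denotes the image in $G/NG$. By
purity $\ov{G_\alpha}\cong G_\alpha/NG_\alpha$, so a homomorphism
$G_\alpha\to G_\nu$ induces one from $\ov{G_\alpha}$ to $\ov{G_\nu}$.

\noindent
3) A \emph{promise} is a triple $R=(\nu,N,\varphi)$, where $\nu\in O$,
$N\ge1$, and $\varphi$ is a homomorphism from a finite subgroup of $G/NG$ to
$\ov{G_\nu}$. We get $R\rest\alpha$ by restricting $\varphi$ to
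$\dom(\varphi)\cap\ov{G_\alpha}$.

\noindent
4) An approximation $\pi$ of height $\alpha$ \emph{keeps} $R$ if
$\nu\le\alpha$ and the map induced by $\pi_\nu$ agrees with $\varphi$ on
$\dom(\varphi)\cap\ov{G_\alpha}$. Every approximation keeps the trivial
promise $(0,1,0)$, and the union of a chain of approximations keeping $R$
keeps $R$.
\end{definition}

\begin{claim}\label{lift}
Let $\pi$ have height $\alpha<\omega_1$ and keep $R=(\nu,N,\varphi)$.
\begin{enumerate}
\item For every free $K\le G$ there is a homomorphism $\xi:K\to G_\nu$ such
that
\[\ov{\pi_\nu(a)+\xi(y)}=\varphi(\ov{a+y})\]
whenever $a\in G_\alpha$, $y\in K$ and $\ov{a+y}\in\dom(\varphi)$.
\item If $\alpha\in O$, then $\pi$ extends to an approximation of height
$\alpha+1$ which keeps $R$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{lift}}
(1) The map induced by $\pi_\nu$ and the map $\varphi$ have a common extension
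to $\ov{G_\alpha}+\dom(\varphi)$. By \ref{std}(4) it extends to some
$h:G/NG\to\ov{G_\nu}$. As $K$ is free, $y\mapsto h(\ov y)$ lifts to
$\xi:K\to G_\nu$.

(2) Write $G_{\alpha+1}=G_\alpha\oplus K$ and take $\xi$ from (1). For
$\mu\in O$, $\mu\le\alpha$, put $\pi'_\mu(a+y)=\pi_\mu(a+\xi(y))$. These maps
are coherent and keep $R$. If $\alpha$ is a limit, then
$\pi'_\mu(z)=\pi'_\alpha(z)$ for large $\mu\in O\cap\alpha$, which gives
tameness at $\alpha$.
\end{PROOF}

We turn to the stages in $E$. For the sake of \S\ref{s3} we allow groups
other than $G_{\delta+1}$.

\begin{definition}
Let $\delta\in\Omega$.

\noindent
1) A countable group $H\supseteq G_\delta$ is \emph{$\delta$-admissible} if
$H/G_\nu$ is free for all $\nu\in O\cap\delta$. Then $H$ is free and
$G_\delta$ is pure in $H$. An example is $G_{\delta+1}$.

\noindent
2) Let $\pi$ have height $\delta$. A \emph{prolongation} of $\pi$ to $H$
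consists of extensions $\pi_\nu:H\to G_\nu$ $(\nu\in O\cap\delta)$ of the
given homomorphisms, such that $\pi_\nu\pi_\mu=\pi_\nu$ for $\nu\le\mu$, and
$\pi_\nu(z)+NG$ is eventually constant for all $z\in H$ and $N\ge1$. For
$\delta\in E$, a prolongation to $G_{\delta+1}$ amounts to an approximation
of height $\delta+1$ extending $\pi$.
\end{definition}

\begin{claim}\label{frame}
Let $H$ be $\delta$-admissible, let $\nu_0<\nu_1<\cdots$ be members of $O$
with limit $\delta$, and put $B_n=G_{\nu_n}$. There are direct summands
$H_0\subseteq H_1\subseteq\cdots$ of $H$ with union $H$, and retractions
$\kappa_n:H_n\to B_n$, such that
\begin{enumerate}
\item[(a)] $H_n\cap G_\delta=B_n$, and $F_n=\ker\kappa_n$ is finitely
generated and free;
\item[(b)] $\kappa_n(z)+NG_\delta$ is eventually constant for all $z\in H$
and $N\ge1$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{frame}}
Take a maximal subset of $H$ independent over $G_\delta$, and write it as an
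increasing union of finite sets $Y_n$. Let $H_n$ be the pure closure of
$B_n\cup Y_n$ in $H$. Then $\bigcup_nH_n=H$ and $H_n\cap G_\delta=B_n$. By
\ref{std}(1), $H_n/B_n$ is a finitely generated summand of $H/B_n$. Hence
$H/H_n$ is free, $H_n$ is a summand of $H$, and (a) holds for any retraction
$\kappa_n$.

By \ref{std}(3), the inclusion of $G_\delta$ in its $\bbZ$-adic completion
extends to $H$. This gives homomorphisms $s_N:H\to G_\delta/NG_\delta$ which
extend the quotient maps, with $s_N$ the reduction of $s_{N'}$ when
$N\mid N'$. Let $H=\{z_i:i<\omega\}$. Let $k_n$ be the largest $k\le n$ such
that for all $i<k$ we have $z_i\in H_n$ and $s_{k!}(z_i)$ has a representative
in $B_n$. Then $k_n\to\infty$.

Fix $n$ and put $N=k_n!$. As $G_\delta/B_n$ is free, there is a retraction
$G_\delta\to B_n$. Composing its reduction with $s_N$ we get a homomorphism
$H_n\to B_n/NB_n$ which extends the quotient map of $B_n$. Lift it on a free
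complement of $B_n$, to obtain a retraction $\kappa_n:H_n\to B_n$. For
$i<k_n$ the element $\kappa_n(z_i)$ represents $s_N(z_i)$, and (b) follows.
\end{PROOF}

\begin{definition}\label{data}
In the situation of Claim \ref{frame} we have $H_n=B_n\oplus F_n$, and we fix
the following.

\noindent
1) A retraction $r_n:H\to H_n$.

\noindent
2) The homomorphisms $g_n:F_n\to B_{n+1}$ and $t_n:F_n\to F_{n+1}$ given by
$y=g_n(y)+t_n(y)$. As $F_n\cap G_\delta=0$, the map $t_n$ is injective. So we
can choose $N_n\ge1$ and $u_n:F_{n+1}\to F_n$ with
$u_nt_n=N_n\cdot\mathrm{id}$.

\noindent
3) $X_n$ is the image of $g_n(F_n)$ in $G/N_nG$, a finite subgroup of
$\ov{B_{n+1}}$.

\noindent
4) For a retraction $\rho:H_n\to B_n$, let $R_n(\rho)=(\nu_n,N_n,\varphi)$,
where $\varphi:X_n\to\ov{B_n}$ is induced by $\rho r_n\rest B_{n+1}$. Since
$\rho r_n$ is the identity on $B_n$,
\begin{equation}\label{start}
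\text{every approximation of height $\nu_n$ keeps $R_n(\rho)$.}
\end{equation}

\noindent
5) Let $\pi$ have height at least $\nu_{n+1}$. A retraction
$\rho':H_{n+1}\to B_{n+1}$ \emph{follows} $\rho$ if
$\tau=\rho'\rest F_{n+1}$ has values in $B_n$ and
\begin{equation}\label{follow}
\tau t_n=\rho\rest F_n-\pi_{\nu_n}g_n .
\end{equation}
\end{definition}

\begin{claim}\label{step}{\ }
\begin{enumerate}
\item If $\pi$ has height $\nu_{n+1}$ and keeps $R_n(\rho)$, then some
$\rho'$ follows $\rho$.
\item Let $\pi$ have height $\delta$, and let $\rho_n:H_n\to B_n$ $(n\ge m)$
be retractions such that $\rho_{n+1}$ follows $\rho_n$ for all $n\ge m$. Then
$\pi$ has a prolongation to $H$ with $\pi_\nu\rest H_m=\pi_\nu\rho_m$ for all
$\nu\in O$, $\nu\le\nu_m$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{step}}
(1) Keeping the promise means that $\rho r_ng_n-\pi_{\nu_n}g_n=N_n\psi$ for a
homomorphism $\psi:F_n\to B_n$. Put $\tau=\rho r_n\rest F_{n+1}+\psi u_n$.
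Then
\[
\tau t_n=\rho r_nt_n+\rho r_ng_n-\pi_{\nu_n}g_n
        =\rho\rest F_n-\pi_{\nu_n}g_n .
\]

(2) Let $n\ge m$ and $z=b+y$ with $b\in B_n$, $y\in F_n$. Then
\begin{equation}\label{next}
\rho_{n+1}(z)=b+g_n(y)+\rho_{n+1}t_n(y),
\end{equation}
so $\pi_{\nu_n}\rho_{n+1}(z)=\rho_n(z)$ by \eqref{follow}. Hence for $z\in H$
and $\nu\in O\cap\delta$ the element $\pi_\nu\rho_n(z)$ is the same for all
$n\ge m$ with $z\in H_n$ and $\nu\le\nu_n$. Call it $\pi_\nu(z)$. These
homomorphisms extend the given ones and are coherent.

Fix $z$ and $N$. In \eqref{next} we have
$g_n(y)=\kappa_{n+1}(z)-\kappa_n(z)$, which lies in $NG_\delta$ for large $n$
by \ref{frame}(b). For such $n$ we get $\rho_{n+1}(z)\in B_n+NG_\delta$.
Therefore $\pi_\nu(z)=\pi_\nu\rho_{n+1}(z)$ is constant modulo $N$ for
$\nu\in O\cap[\nu_n,\nu_{n+1}]$. Consecutive intervals share an endpoint, so
$\pi_\nu(z)+NG$ is eventually constant.
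\end{PROOF}

The promise $R_n(\rho_n)$ depends on the projections already built, while a
coloring has to be fixed before the construction starts. So we shall color
with formulas for the $\rho_n$. The next claim provides them.

\begin{claim}\label{lin}
Let $t:F\to F'$ be a homomorphism of finitely generated free groups. There is
a homomorphism $t^\dagger:F'\to\bbQ F$ with the following property. If $B$ is
torsion-free, $\beta\in\Hom(F,B)$, and the equation $\tau t=\beta$ has a
solution $\tau\in\Hom(F',B)$, then $\beta t^\dagger$ has values in $B$ and is
a solution.
\end{claim}

\begin{PROOF}{\ref{lin}}
Let $p$ be a retraction of $F'$ onto the pure closure $F''$ of $t(F)$. Let
$j:\bbQ F''\to\bbQ F$ be a linear right inverse of $t$, and put
$t^\dagger=jp$. If $\tau t=\beta$, then $\beta t^\dagger=\tau p$, and
$\tau pt=\beta$.
\end{PROOF}

Here is the combinatorial principle, which is derived from $(A)_S$ in Theorem
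\ref{feed}. It lets the coloring of the ladder at $\delta$ depend on the color
that $\delta$ receives, and on the point from which that ladder is
uniformized.

\begin{definition}\label{D}
$(D)_S$ is the following assertion. Suppose that $E\subseteq S$ and
\begin{enumerate}
\item[(a)] $\cM_\gamma$ $(\gamma<\omega_1)$ are non-empty countable sets;
\item[(b)] for $\delta\in E$, the sets $D_{\delta,n}$ $(n<\omega)$ are finite
and non-empty, $\max D_{\delta,n}<\min D_{\delta,n+1}$, and
$L_\delta=\bigcup_nD_{\delta,n}$ is a cofinal subset of $\delta$;
\item[(c)] for $\delta\in E$, $\gm\in\cM_\delta$ and $m<\omega$ we are given
$k(\delta,\gm)<\omega$ and
$c_{\delta,\gm,m}\in\prod_{\gamma\in L_\delta}\cM_\gamma$.
\end{enumerate}
\underline{Then} there are $f\in\prod_{\gamma<\omega_1}\cM_\gamma$ and
$m_\delta\ge k(\delta,f(\delta))$ $(\delta\in E)$ such that
\[
f(\gamma)=c_{\delta,f(\delta),m_\delta}(\gamma)
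\quad\text{whenever }\delta\in E,\ n\ge m_\delta,\ \gamma\in D_{\delta,n}.
\]
\end{definition}

We now attach such data to our filtration.

\begin{definition}\label{terms}{\ }\\
1) Let $\Sigma$ be the set of all functions $\sigma:O\times G\to G$ with
$\sigma(\mu,a)\in G_\mu$. Let $[\mu,a]:\Sigma\to\bbQ G$ be evaluation at
$(\mu,a)$. For $\mathbf t:\Sigma\to\bbQ G$, let
$\lfloor\mathbf t\rfloor(\sigma)$ be $\mathbf t(\sigma)$ if this lies in $G$,
and $0$ otherwise.

\noindent
2) For $\nu\in O$, let $T_\nu$ be the least $\bbQ$-vector space of functions
$\Sigma\to\bbQ G$ which contains $[\mu,a]$ for $\mu\in O$, $\mu\le\nu$,
$a\in G_\nu$, and is closed under $\lfloor\cdot\rfloor$. It is countable and
increases with $\nu$.

\noindent
3) Each $\mathbf t\in T_\nu$ depends only on the $\sigma(\mu,a)$ with
$\mu\le\nu$ and $a\in G_\nu$. So it has a value $\mathbf t^\pi\in\bbQ G_\nu$
at every approximation $\pi$ of height $\ge\nu$, obtained by setting
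$\sigma(\mu,a)=\pi_\mu(a)$. This value depends only on $\pi\rest\nu$, and
$\lfloor\mathbf t\rfloor^\pi\in G_\nu$ by purity. For a homomorphism
$\Phi:F\to T_\nu$ put $\Phi^\pi(y)=\Phi(y)^\pi$.

\noindent
4) A \emph{message to} $\gamma$ is a triple $(\nu,N,w)$, where $\nu\in O$,
$\nu\le\gamma$, $N\ge1$, and $w$ is a function from a finite subgroup of
$\ov{G_{\gamma+1}}\le G/NG$ to $T_\nu$. Let $\cM_\gamma$ be the countable set
of these.

\noindent
5) This message is \emph{valid} for an approximation $\pi$ of height $\gamma$
if all $w(x)^\pi$ lie in $G_\nu$, the map $\varphi(x)=\ov{w(x)^\pi}$ is a
homomorphism, and $\pi$ keeps $(\nu,N,\varphi)$. We then call
$(\nu,N,\varphi)$ \emph{its promise}.
\end{definition}

\begin{definition}\label{color}
Let $\delta\in E$. Fix $\nu_0<\nu_1<\cdots$ in $O$ with limit $\delta$, the
objects of \ref{frame} and \ref{data} for $H=G_{\delta+1}$, and a basis of
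each $F_n$. All of these depend on $\delta$.

\noindent
1) Put
\[
D_{\delta,n}=\{\nu_n\}\cup\{\gamma\in[\nu_n,\nu_{n+1}):
X_n\cap\ov{G_{\gamma+1}}\ne X_n\cap\ov{G_\gamma}\}.
\]
This set is finite, because $X_n$ is.

\noindent
2) Let $\gm=(\nu,N,w)\in\cM_\delta$ and $X=\dom(w)$. Note that $\nu<\delta$,
as $\delta\notin O$. Choose representatives $v_x\in G_{\delta+1}$ of the
$x\in X$. Let $k(\delta,\gm)$ be the least $m$ such that $\nu\le\nu_m$ and
all $v_x$ lie in $H_m$.

\noindent
3) Let $m\ge k(\delta,\gm)$, and write $v_x=a_x+y_x$ with $a_x\in B_m$,
$y_x\in F_m$. With $\langle e_x:x\in X\rangle$ the standard basis of
$\bbZ^X$, define
\[
\begin{aligned}
t&:\bbZ^X\to F_m\oplus\bbZ^X,& t(e_x)&=(y_x,Ne_x),\\
\beta&:\bbZ^X\to T_{\nu_m},& \beta(e_x)&=w(x)-[\nu,a_x].
\end{aligned}
\]
Let $\Phi_m:F_m\to T_{\nu_m}$ be the homomorphism with
$\Phi_m(y)=\lfloor\beta t^\dagger(y,0)\rfloor$ for $y$ in the basis.

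\noindent
4) For $n\ge m$, let $\Lambda_n:F_n\to T_{\nu_{n+1}}$ be the homomorphism
with $\Lambda_n(y)=[\nu_n,g_n(y)]$ for $y$ in the basis. Define recursively
\[\Phi_{n+1}=(\Phi_n-\Lambda_n)t_n^\dagger:F_{n+1}\to T_{\nu_{n+1}}.\]

\noindent
5) For $n\ge m$ and $x\in X_n$, choose a representative $v\in B_{n+1}$ of $x$
and write $r_n(v)=b+y$ with $b\in B_n$, $y\in F_n$. Put
$w_n(x)=[\nu_n,b]+\Phi_n(y)\in T_{\nu_n}$. For $\gamma\in D_{\delta,n}$ let
\[
c_{\delta,\gm,m}(\gamma)=
\bigl(\nu_n,\ N_n,\ w_n\rest(X_n\cap\ov{G_{\gamma+1}})\bigr)\in\cM_\gamma .
\]
For $n<m$, or $m<k(\delta,\gm)$, choose the values arbitrarily.
\end{definition}

\begin{PROOF}[Proof of $(A)_S\Rightarrow(B)_S$, assuming Theorem
\ref{feed}]{\ref{main}}
Suppose $E\subseteq S$. Apply $(D)_S$ to the data of \ref{terms} and
\ref{color}, and get $f$ and $\langle m_\delta:\delta\in E\rangle$. We build
an approximation $\pi$ of height $\omega_1$ by recursion on the height, so
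that for every $\gamma$
\begin{enumerate}
\item[$\boxplus_\gamma$] if $f(\gamma)$ is valid for $\pi\rest\gamma$, then
$\pi\rest(\gamma+1)$ keeps its promise.
\end{enumerate}
At limits take unions. The step from $\gamma\in O$ to $\gamma+1$ is Claim
\ref{lift}(2), used with the trivial promise if $f(\gamma)$ is not valid.

So let $\pi$ have height $\delta\in E$ and satisfy $\boxplus_\gamma$ for
$\gamma<\delta$. We use the notation of \ref{color} with $\gm=f(\delta)$ and
$m=m_\delta$. For $n\ge m$, let $\rho_n:H_n\to\bbQ B_n$ be the homomorphism
which is the identity on $B_n$ and is $\Phi_n^\pi$ on $F_n$. We first show:
\begin{enumerate}
\item[$(*)$] for all $n\ge m$, $\rho_n$ has values in $B_n$, and $\rho_{n+1}$
follows $\rho_n$.
\end{enumerate}
The map $\rho_m$ has values in $B_m$ because of the operation
$\lfloor\cdot\rfloor$. Suppose that $\rho_n$ has values in $B_n$, and put
$R=R_n(\rho_n)$. In \ref{color}(5) we then have $w_n(x)^\pi=\rho_nr_n(v)$.

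We check by induction on $\alpha\in[\nu_n,\nu_{n+1}]$ that $\pi\rest\alpha$
keeps $R$. For $\alpha=\nu_n$ this is \eqref{start}. Nothing new is required
at a limit, or at $\gamma+1$ with $\gamma\notin D_{\delta,n}$. If
$\gamma\in D_{\delta,n}$ and $\pi\rest\gamma$ keeps $R$, then
$f(\gamma)=c_{\delta,\gm,m}(\gamma)$ is valid for $\pi\rest\gamma$, and its
promise is $R\rest(\gamma+1)$. So $\pi\rest(\gamma+1)$ keeps $R$ by
$\boxplus_\gamma$.

Thus $\pi\rest\nu_{n+1}$ keeps $R$. By \ref{step}(1), equation \eqref{follow}
with $\rho=\rho_n$ has a solution $F_{n+1}\to B_n$. By Claim \ref{lin},
\[\Phi_{n+1}^\pi=(\rho_n\rest F_n-\pi_{\nu_n}g_n)t_n^\dagger\]
is such a solution. This proves $(*)$.

Now \ref{step}(2) extends $\pi$ to height $\delta+1$, and it remains to check
$\boxplus_\delta$. Suppose that $\gm=(\nu,N,w)$ is valid for
$\pi\rest\delta$. Then $\beta^\pi$ has values in $G_\nu$, and
$\pi\rest\nu_m$ keeps the promise of $\gm$. Claim \ref{lift}(1) with $K=F_m$
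gives $\xi:F_m\to G_\nu$ such that
\[
\xi(y_x)\equiv w(x)^\pi-\pi_\nu(a_x)=\beta^\pi(e_x)\pmod{NG_\nu}
\qquad(x\in X).
\]
Hence $\tau t=\beta^\pi$ has a solution $\tau:F_m\oplus\bbZ^X\to G_\nu$, and
by Claim \ref{lin} the map $\beta^\pi t^\dagger$ is one. So the operation
$\lfloor\cdot\rfloor$ in \ref{color}(3) changes no value at $\pi$, the map
$\Phi_m^\pi$ has values in $G_\nu$, and it satisfies the same congruences as
$\xi$. Therefore, for $x\in X$,
\[
\pi_\nu(v_x)=\pi_\nu\rho_m(v_x)=\pi_\nu(a_x)+\Phi_m^\pi(y_x)
\equiv w(x)^\pi\pmod{NG_\nu}.
\]
This is $\boxplus_\delta$. The resulting approximation of height $\omega_1$
is a tame coherent system.
\end{PROOF}

\section{Uniformization with feedback: a combinatorial equivalence}\label{s2}

\begin{theorem}\label{feed}
For every stationary $S\subseteq\Omega$ we have $(A)_S\iff(D)_S$.
\end{theorem}

Clearly $(A)_S$ is the case of $(D)_S$ in which $\cM_\gamma=\omega$ and the
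colorings depend only on $\delta$. So assume $(A)_S$, and fix data as in
Definition \ref{D}. Each $L_\delta$ has order type $\omega$. For
$\gamma\in L_\delta$, let $n_\delta(\gamma)$ be the $n$ with
$\gamma\in D_{\delta,n}$. Note that $(A)_S$ applies to ladder systems on
subsets of $S$. It also applies when the colors at $\gamma$ come from a
countable set depending on $\gamma$, since each such set can be numbered.

The two claims below are adapted from \cite[\S2]{PS}. The first removes the
dependence on $m_\delta$.

\begin{claim}\label{thr}
Let $E'\subseteq E$. For $\delta\in E'$ let $k_\delta<\omega$, and let
$c_{\delta,m}\in\prod_{\gamma\in L_\delta}\cM_\gamma$ for $m<\omega$. There
are $f\in\prod_{\gamma<\omega_1}\cM_\gamma$ and $m_\delta\ge k_\delta$
$(\delta\in E')$ such that $f(\gamma)=c_{\delta,m_\delta}(\gamma)$ whenever
$\gamma\in L_\delta$ and $n_\delta(\gamma)\ge m_\delta$.
\end{claim}

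\begin{PROOF}{\ref{thr}}
By recursion on $\gamma$, let $W_\gamma$ be the set of all $(n,k,s,p)$ such
that $n,k<\omega$, $s\in\cM_\gamma^{\,n+1}$, and $p$ is a function on a finite
subset of $\gamma$ with $p(\beta)\in W_\beta$ for $\beta\in\dom(p)$. Each
$W_\gamma$ is countable. By recursion on $\gamma\in L_\delta$ put
\[
d_\delta(\gamma)=\bigl(n_\delta(\gamma),\ k_\delta,\
\langle c_{\delta,m}(\gamma):m\le n_\delta(\gamma)\rangle,\
d_\delta\rest(L_\delta\cap\gamma)\bigr)\in W_\gamma .
\]
Let $d\in\prod_\gamma W_\gamma$ uniformize
$\langle d_\delta:\delta\in E'\rangle$. Let $m_\delta$ be the least
$m\ge k_\delta$ such that $d$ agrees with $d_\delta$ on
$\bigcup_{n\ge m}D_{\delta,n}$.

Given $\gamma<\omega_1$, write $d(\gamma)=(n,k,s,p)$. Let $m(\gamma)$ be the
least $m\ge k$ such that $p(\beta)=d(\beta)$ for every $\beta\in\dom(p)$ for
which the first coordinate of $p(\beta)$ is at least $m$. Put
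$f(\gamma)=s(m(\gamma))$ if $m(\gamma)\le n$, and choose
$f(\gamma)\in\cM_\gamma$ arbitrarily otherwise.

Suppose that $\gamma\in L_\delta$ and $n_\delta(\gamma)\ge m_\delta$. Then
$d(\gamma)=d_\delta(\gamma)$, and all points of $L_\delta$ at which $d$ and
$d_\delta$ differ lie below $\gamma$. Hence $m(\gamma)=m_\delta$, and
$f(\gamma)=c_{\delta,m_\delta}(\gamma)$.
\end{PROOF}

\begin{claim}\label{rank}
There are $\rk:\omega_1\to\omega$ and numbers $j_\delta>\rk(\delta)$
$(\delta\in E)$ such that $\rk(\gamma)=j_\delta$ for all but finitely many
$\gamma\in L_\delta$.
\end{claim}

\begin{PROOF}{\ref{rank}}
Let $e:\omega_1\to\omega$ uniformize the functions $n_\delta$, and put
$j_\delta=e(\delta)+1$. Let $e'$ uniformize the coloring which is constantly
$j_\delta$ on $L_\delta$. Since $e$ tends to infinity along every $L_\delta$,
the function $\rk=\min(e,e')$ is as required.
\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{feed}]{\ref{feed}}
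By induction on $j<\omega$ we define $f$ on $\rk^{-1}\{j\}$, and $m_\delta$
for $\delta$ in $E_j=\{\delta\in E:j_\delta=j\}$. If $\delta\in E_j$, then
$\rk(\delta)<j$, so $f(\delta)$ is already known. Choose
$k_\delta\ge k(\delta,f(\delta))$ so large that $\rk$ is constantly $j$ on
$\bigcup_{n\ge k_\delta}D_{\delta,n}$. Apply Claim \ref{thr} to $E_j$ and
$c_{\delta,m}=c_{\delta,f(\delta),m}$. It gives the numbers $m_\delta$ and a
function, whose restriction to $\rk^{-1}\{j\}$ we add to $f$. For
$\delta\in E_j$ and $n\ge m_\delta$ we have
$D_{\delta,n}\subseteq\rk^{-1}\{j\}$, so the conclusion of $(D)_S$ holds at
$\delta$.
\end{PROOF}

\section{Coherent systems under CH: a consistency result}\label{s3}

In this section we answer Question \ref{q2}.

\begin{theorem}\label{gch}
If $\mathbf{ZFC}$ is consistent, then so is $\mathbf{ZFC}+\mathbf{GCH}+$
``every $\aleph_1$-separable group of cardinality $\aleph_1$ has a tame
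coherent system with respect to each of its filtrations''.
\end{theorem}

We first recall the iteration theorem to be used. Below $\lambda$ is a large
enough regular cardinal.

\begin{definition}{\ }\\
1) A \emph{tower} for a forcing $\bbP$ is a continuous increasing chain
$\langle M_i:i\le\alpha\rangle$ of countable elementary submodels of
$\cH(\lambda)$, with $\alpha<\omega_1$, $\bbP\in M_0$ and
$\langle M_j:j\le i\rangle\in M_{i+1}$ for $i<\alpha$. The forcing is
\emph{$<\omega_1$-proper} if for every tower, each $p\in\bbP\cap M_0$ has an
extension which is $(M_i,\bbP)$-generic for all $i\le\alpha$.

\noindent
2) For a countable transitive model $M$ of $\mathbf{ZFC}^-$, a poset $P\in M$
and $p\in P$, let $\Gen(M,P,p)$ be the set of $M$-generic filters on $P$
containing $p$. A \emph{simple countably complete completeness system}
$\bbD$ assigns to each such triple sets $\cA_u\subseteq\Gen(M,P,p)$
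$(u\subseteq M)$, any countably many of which have a common member.
Membership in $\cA_u$ must be defined from $u,P,p$ by one fixed formula, whose
quantifiers range over the elements and subsets of $M$.

\noindent
3) $\bbP$ is \emph{$\bbD$-complete} if the following holds for all countable
$M\prec\cH(\lambda)$ with $\bbP\in M$ and all $p\in\bbP\cap M$. One of the
sets $\cA_u$ assigned to the transitive collapse of $(M,\bbP,p)$ consists
only of filters whose preimage has a common extension in $\bbP$.
\end{definition}

\begin{fact}[{Shelah \cite[V.7.1]{Sh98}; see also \cite[\S5]{Ab10}}]\label{nnr}
A countable support iteration adds no reals, provided that each iterand is
forced to be $<\omega_1$-proper and $\bbD$-complete for some simple countably
complete completeness system $\bbD$.
\end{fact}

Fix an $\aleph_1$-separable group $G$ with underlying set $\omega_1$, a
filtration of $G$, and retractions $\vartheta_\nu:G\to G_\nu$ $(\nu\in O)$,
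which need not be coherent. Let $\bbP$ be the set of approximations whose
height is in $O$, ordered by extension. We replace the unique condition of
height $0$ by the tuple of all these data, so that a model containing $\bbP$
contains them too. For a countable elementary submodel $M$ containing $\bbP$
we then have $G\cap M=G_{M\cap\omega_1}$.

\begin{definition}
A \emph{schedule from $p\in\bbP$ to $\delta\in\Omega$} consists of ordinals
$\nu_0<\nu_1<\cdots$ in $O$ with limit $\delta$, and sets $Z_n$ of conditions
of height $\nu_n$, such that $Z_0=\{p\}$ and
\begin{enumerate}
\item[$(\dagger)$] if $q\in Z_n$ keeps a promise $R$, then some extension of
$q$ in $Z_{n+1}$ keeps $R$.
\end{enumerate}
A \emph{run} is a sequence of conditions $p_n\in Z_n$, each extending the
previous one.
\end{definition}

\begin{claim}\label{run}
Fix a schedule from $p$ to $\delta$.
\begin{enumerate}
\item For every $\delta$-admissible $H$, the union of some run has a
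prolongation to $H$.
\item If $p$ keeps $R$, then some run has a common extension of height
$\delta+1$ which keeps $R$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{run}}
(1) Use \ref{frame} and \ref{data} with the ordinals $\nu_n$ of the schedule.
Start with $p_0=p$ and $\rho_0=\kappa_0$. Given $p_n$ and $\rho_n$, by
\eqref{start} and $(\dagger)$ some extension $p_{n+1}\in Z_{n+1}$ keeps
$R_n(\rho_n)$. By \ref{step}(1) some $\rho_{n+1}$ follows $\rho_n$. At the end
apply \ref{step}(2).

(2) If $\delta\in O$, take a run all of whose members keep $R$, and apply
\ref{lift}(2) to its union. Let $\delta\in E$ and $R=(\nu,N,\varphi)$, and
take $H=G_{\delta+1}$. Choose $m$ such that every member of
$\dom(\varphi)\cap\ov{G_{\delta+1}}$ has a representative in $H_m$. By
$(\dagger)$ begin a run with $p_0,\dots,p_m$ keeping $R$. Apply \ref{lift}(1)
to $p_m$ and $K=F_m$, and let $\rho_m:H_m\to B_m$ be the retraction extending
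the resulting $\xi$. Continue as in (1). The prolongation satisfies
$\pi_\nu(a+y)=\pi_\nu(a)+\xi(y)$ for $a\in B_m$ and $y\in F_m$, so it keeps
$R$.
\end{PROOF}

\begin{claim}\label{ext}
If $p\in\bbP$ keeps $R$, and $\beta\in O$ is at least the height of $p$, then
$p$ has an extension of height $\beta$ which keeps $R$.
\end{claim}

\begin{PROOF}{\ref{ext}}
We use induction on $\beta$, for all $p$ and $R$ at once. We may assume that
$\beta$ exceeds the height of $p$. If $\beta=\gamma+1$ with $\gamma\in O$,
use the induction hypothesis and \ref{lift}(2). Otherwise $\beta$ is $\delta$
or $\delta+1$, for a limit $\delta$ above the height $\nu_0$ of $p$. Choose
$\nu_0<\nu_1<\cdots$ in $O$ with limit $\delta$, and for $n\ge1$ let $Z_n$ be
the set of all conditions of height $\nu_n$. By the induction hypothesis this
is a schedule. Apply \ref{run}(2) and restrict to $\beta$.
\end{PROOF}

\begin{claim}\label{gen}
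Let $M\prec\cH(\lambda)$ be countable, $\bbP\in M$, $p\in\bbP\cap M$ and
$\delta=M\cap\omega_1$. There is a schedule from $p$ to $\delta$, every run of
which generates an $M$-generic filter on $\bbP\cap M$.
\end{claim}

\begin{PROOF}{\ref{gen}}
List the dense open subsets of $\bbP$ in $M$ as $\langle I_n:n<\omega\rangle$.
Take a regular $\chi$ with $\mathcal P(\bbP)\in\cH(\chi)\in M$. Choose
countable elementary submodels $K_0\in K_1\in\cdots$ of $\cH(\chi)$, each a
member of $M$, such that $\bbP,p,I_n\in K_n$ and the ordinals
$\delta_n=K_n\cap\omega_1$ converge to $\delta$. Let $Z_0=\{p\}$, and let
$Z_{n+1}$ be the set of conditions of height $\nu_{n+1}=\delta_n+1$ in
$I_n\cap K_{n+1}$. Only $(\dagger)$ has to be checked.

Let $q\in Z_n$ keep $R$. Then $q\in K_n$. Since promises are finite, we have
$R\rest\delta_n\in K_n$, and $R\rest\delta_n=R\rest\beta$ for some
$\beta\in O\cap\delta_n$ above the height of $q$. Inside $K_n$, use Claim
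\ref{ext} to extend $q$ to height $\beta$ keeping $R\rest\delta_n$, and then
extend further to some $q'\in I_n\cap K_n$. The height of $q'$ is below
$\delta_n$, so $q'$ keeps $R$. Finally $R\rest\nu_{n+1}\in K_{n+1}$, so inside
$K_{n+1}$ we can extend $q'$ to height $\nu_{n+1}$ keeping $R$.
\end{PROOF}

\begin{claim}\label{proper}
$\bbP$ is $<\omega_1$-proper.
\end{claim}

\begin{PROOF}{\ref{proper}}
Call $q$ \emph{totally generic} for $M$ if it extends a member of $I\cap M$
for every dense open $I\in M$. Such a $q$ is $(M,\bbP)$-generic. We prove the
following by induction on $\alpha$, writing $\delta_i=M_i\cap\omega_1$.
\begin{enumerate}
\item[$(*)_\alpha$] If $\langle M_i:i\le\alpha\rangle$ is a tower and
$p\in\bbP\cap M_0$ keeps $R$, then some extension of $p$ of height
$\delta_\alpha+1$ keeps $R$ and is totally generic for all the $M_i$.
\end{enumerate}
Here $R$ need not belong to any of the models. Note that if the tower is
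continued by a model $M_{\alpha+1}$, then the extension can be found in
$M_{\alpha+1}$ by elementarity, since this model contains the tower, $p$ and
$R\rest(\delta_\alpha+1)$.

$(*)_0$ follows from \ref{gen} and \ref{run}(2). For $\alpha=i+1$, use $(*)_i$
to get an extension in $M_{i+1}$, and then apply $(*)_0$ to $M_{i+1}$.

For limit $\alpha$, choose $i_0<i_1<\cdots$ with limit $\alpha$, and put
$i_{-1}=-1$. Let $Z_0=\{p\}$. Let $Z_{n+1}$ consist of the conditions in
$M_{i_n+1}$ of height $\delta_{i_n}+1$ which are totally generic for all
$M_j$ with $j\le i_n$. The induction hypothesis for the tower
$\langle M_j:i_{n-1}<j\le i_n\rangle$, with the note above, gives
$(\dagger)$. Now \ref{run}(2) gives the required extension. It is totally
generic for $M_\alpha$ too, because $M_\alpha=\bigcup_{j<\alpha}M_j$.
\end{PROOF}

The next claim is where $\aleph_1$-separability is used.

\begin{claim}\label{dee}
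$\bbP$ is $\bbD$-complete for a simple countably complete completeness system
$\bbD$.
\end{claim}

\begin{PROOF}{\ref{dee}}
Let $M,p,\delta$ be as in \ref{gen}, and put
$\Pi=\prod_{\nu\in O\cap\delta}G_\nu$. The map
\[
\Theta:G\to\Pi,\qquad
\Theta(z)=\langle\vartheta_\nu(z):\nu\in O\cap\delta\rangle,
\]
is injective on $G_\delta$, and we identify $G_\delta$ with its image. Let
$H$ be any countable group with $G_\delta\le H\le\Pi$. It is free by
\ref{std}(2). The $\nu$-th coordinate is a retraction of $H$ onto $G_\nu$, so
$H/G_\nu$ is free. Thus $H$ is $\delta$-admissible.

By Claim \ref{ext}, the union of an $M$-generic filter on $\bbP\cap M$ is an
approximation of height $\delta$. Let $\cA_H$ be the set of such filters which
contain $p$ and whose union has a prolongation to $H$. We make three
observations.
\begin{enumerate}
\item[(a)] $\cA_H\ne\emptyset$, by \ref{gen} and \ref{run}(1).
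\item[(b)] If $H\le H'$, then $\cA_{H'}\subseteq\cA_H$. So any countably many
sets $\cA_{H_i}$ have a common member, by (a) for $\sum_iH_i$.
\item[(c)] For $H=\Theta(G_{\delta+1})$, every filter in $\cA_H$ has a common
extension in $\bbP$. Indeed, if $\delta\in O$, then its union is a condition.
If $\delta\in E$, then composing a prolongation to $H$ with $\Theta$ gives a
prolongation to $G_{\delta+1}$, that is, a condition of height $\delta+1$.
\end{enumerate}

It remains to put this in the required form. The transitive collapse $M'$ of
$M$ fixes all non-trivial conditions in $M$. It sends our data to $G_\delta$,
$\langle G_\alpha:\alpha<\delta\rangle$ and
$\langle\vartheta_\nu\rest G_\delta:\nu\in O\cap\delta\rangle$, which
determine $\Pi$ and the embedding of $G_\delta$. A group
$H=\{z_i:i<\omega\}$ is coded by the set $u\subseteq M'$ of all triples
$(i,\nu,z_i(\nu))$, and a prolongation to $H$ is coded in the same way. So
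$\cA_u=\cA_H$ is defined over $M'$ by a fixed formula of the permitted kind.

We use this formula for every triple for which it makes sense and gives only
non-empty sets; this condition on the triple is again expressible by such a
formula. Then (b) holds for the triple. For all other triples, and for sets
$u$ which code no such $H$, let $\cA_u$ be the set of all generic filters
containing the given condition. This defines $\bbD$, and $\bbP$ is
$\bbD$-complete by (c).
\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{gch}]{\ref{gch}}
Start with a model of $\mathbf{GCH}$, and iterate forcings of the form $\bbP$
with countable support for $\omega_2$ steps. By \ref{nnr}, \ref{proper} and
\ref{dee}, the iteration is proper and adds no reals. So $\mathbf{CH}$ holds
at every stage, and every iterand has cardinality $\aleph_1$. By the standard
facts on such iterations (\cite[III.4.1]{Sh98}, \cite[\S2]{Ab10}), the
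iteration has the $\aleph_2$-chain condition, $\mathbf{GCH}$ holds at every
stage and at the end, and every subset of $\omega_1$ appears at a stage below
$\omega_2$.

A group, a filtration and a family $\langle\vartheta_\nu:\nu\in O\rangle$ are
together coded by a subset of $\omega_1$. If they are as above in the final
model, then they are so, with the same $O$, in every intermediate model
containing them, since these models have the same reals. By the usual
bookkeeping we may assume that the corresponding $\bbP$ is one of the
iterands. By Claim \ref{ext}, the union of its generic filter is a tame
coherent system, and it remains one in the final model.
\end{PROOF}

\section{Dual groups: a counterexample}\label{s4}

The following answers Questions \ref{q3} and \ref{q4}. Recall that $V=L$
implies $\diamondsuit(S)$ for every stationary $S$.

\begin{theorem}\label{nondual}
Assume $\diamondsuit(S)$. There is an $\aleph_1$-separable group $G$ of
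cardinality $\aleph_1$ with $\Gamma(G)\le S$, which has a coherent unbounded
system of projections and is not a dual group. If $\omega_1\setminus S$ is
stationary, then $G$ has no coherent system with respect to any filtration.
\end{theorem}

\begin{corollary}\label{indep}
The statement ``every $\aleph_1$-separable group of cardinality $\aleph_1$ is
a dual group'' is independent of $\mathbf{ZFC}+\mathbf{GCH}$.
\end{corollary}

The corollary follows from Theorems \ref{gch} and \ref{nondual} and the next
claim. Its case (a) is \cite[XIV.3.1]{EM90}.

\begin{claim}\label{dual}
Let $\langle\pi_\nu:\nu\in O\rangle$ be a coherent system with respect to a
filtration of $G$. If \textup{(a)} $O$ is stationary, or \textup{(b)} the
system is tame, then $G$ is a dual group.
\end{claim}

\begin{PROOF}{\ref{dual}}
Form the inverse limit of the $G_\nu$ along the maps $\pi_\nu$. By
\ref{std}(2),
\[
\varprojlim G_\nu\cong\varprojlim G_\nu^{**}\cong(\varinjlim G_\nu^*)^* .
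\]
The natural map $G\to\varprojlim G_\nu$ is injective. To see that it is onto,
we show that every $\langle a_\nu:\nu\in O\rangle$ in the limit is constant on
an unbounded set.

In case (a), for each limit $\nu\in O$ there is $\beta\in O\cap\nu$ with
$a_\nu\in G_\beta$, and then $a_\nu=a_\beta$. Apply Fodor's lemma.

In case (b), fix $N$. For each $\delta\in\Omega$, the elements
$a_\nu=\pi_\nu(a_{\delta+1})$ are constant modulo $NG$ on a tail of
$O\cap\delta$. By Fodor's lemma they are constant modulo $NG$ on a tail of
$O$. One tail serves for all $N$, and $\bigcap_NNG=0$.
\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{nondual}]{\ref{nondual}}
There is, in $\mathbf{ZFC}$, an $\aleph_1$-free group $C$ of cardinality
$\aleph_1$ with $C^*=0$ (Eda \cite{Ed89}; see also \cite{GS95}). Write $C$ as
the union of a continuous chain of countable subgroups $C_\alpha$, with
$C_0=0$ and $C_1\ne0$. The plan is to put a copy of $C$ inside $G^{**}/G$.

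In this proof $\nu$ and $\mu$ range over successor ordinals. By recursion we
build a continuous chain of countable groups $U_\alpha$, starting with
$U_0=0$, together with
\begin{enumerate}
\item[(i)] epimorphisms $q:U_\alpha\to C_\alpha$ whose kernels $G_\alpha$ are
free;
\item[(ii)] retractions $\pi_\nu:U_\alpha\to G_\nu$ $(\nu\le\alpha)$ with
$\pi_\nu\pi_\mu=\pi_\nu$ for $\nu\le\mu$.
\end{enumerate}
The maps at each stage extend the earlier ones. We take the underlying set of
each $G_\alpha$ to be a countable ordinal. Then $\diamondsuit(S)$ supplies
functions $h_\delta:G_\delta\to\bbZ$ $(\delta\in S)$, such that each function
from $\bigcup_\alpha G_\alpha$ to $\bbZ$ extends $h_\delta$ for stationarily
many $\delta$.

At a limit $\delta$ take unions. The group $G_\delta$ is free, being the union
of an $\omega$-chain of free groups each of which is a summand of the next.

The step from $\alpha$ to $\alpha+1$ has two parts. First we choose a
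countable free group $G'_\alpha\supseteq G_\alpha$ to which the maps
$\pi_\nu\rest G_\alpha$ extend coherently. This part is the usual way of
destroying a predicted homomorphism, as in \cite[Theorem 1]{EMS93}. We take
$G'_\alpha=G_\alpha$, unless
\begin{enumerate}
\item[$\boxtimes$] $\alpha=\delta\in S$, and $h_\delta$ is a homomorphism
which is non-zero on $G_\delta\cap\ker\pi_\nu$ for every $\nu<\delta$.
\end{enumerate}
In that case choose $\nu_0<\nu_1<\cdots$ with limit $\delta$, and
$a_k\in G_\delta\cap\ker\pi_{\nu_k}$ with $h_\delta(a_k)>0$. Choose
recursively positive integers $1=d_0\mid d_1\mid\cdots$ such that
\[d_n>2s_n,\qquad\text{where }s_n=\sum_{k<n}d_kh_\delta(a_k).\]
Embed $G_\delta$ in $\varprojlim_{\nu<\delta}G_\nu$ by the maps $\pi_\nu$. The
sums $y_n=\sum_{k\ge n}(d_k/d_n)a_k$ make sense there, as they are finite in
each coordinate. Let $G'_\delta$ be generated by $G_\delta$ and the $y_n$. It
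is free by \ref{std}(2), and the coordinate maps extend the $\pi_\nu$
coherently.

The map $h_\delta$ does not extend to $G'_\delta$. For if $b$ were the value
of an extension at $y_0$, then $d_n$ would divide $s_n-b$ for every $n$. But
$s_n\to\infty$, so $0<s_n-b<2s_n<d_n$ for large $n$.

For the second part, choose a homomorphism $\iota:C_\alpha\to U_\alpha$ with
$q\iota=\mathrm{id}$, which exists since $C_\alpha$ is free. Put
\[U_{\alpha+1}=G'_\alpha\oplus C_\alpha\oplus C_{\alpha+1},\]
and identify $a+\iota(c)\in U_\alpha$ with $(a,c,c)$, for $a\in G_\alpha$ and
$c\in C_\alpha$. Define
\begin{gather*}
q(a,c,c')=c',\qquad \pi_{\alpha+1}(a,c,c')=(a,c,0),\\
\pi_\nu(a,c,c')=\pi_\nu(a)+\pi_\nu(\iota(c))\qquad(\nu\le\alpha).
\end{gather*}
Then $G_{\alpha+1}=G'_\alpha\oplus C_\alpha\oplus0$, the new maps extend the
old ones, and (i) and (ii) hold. Moreover
\begin{equation}\label{moves}
z\in U_\alpha\text{ and }q(z)\ne0\quad\Longrightarrow\quad
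\pi_{\alpha+1}(z)\notin G_\alpha .
\end{equation}

Let $U=\bigcup_\alpha U_\alpha$ and $G=\bigcup_\alpha G_\alpha$. Then
$|G|=\aleph_1$ and $U/G\cong C$. The maps $\pi_\nu\rest G$ form a coherent
unbounded system of projections, so $G$ is $\aleph_1$-separable. For
$\delta\notin S$ the group $G_{\delta+1}/G_\delta\cong C_\delta$ is free, so
$\Gamma(G)\le S$.

Every $h\in G^*$ vanishes on $G\cap\ker\pi_\nu$ for some $\nu$. Otherwise, for
a club of $\delta$, the map $h$ is non-zero on $G_\delta\cap\ker\pi_\nu$ for
all $\nu<\delta$. For one of these $\delta$ we have $\delta\in S$ and
$h_\delta=h\rest G_\delta$. Then $\boxtimes$ holds, although $h_\delta$
extends to $G'_\delta\subseteq G$.

So each $h\in G^*$ satisfies $h=h\pi_\nu$ on $G$ for some $\nu$. For $z\in U$
and $\mu\ge\nu$ it follows that $h(\pi_\mu z)=h(\pi_\nu z)$. Call this
eventual value $e(z)(h)$. Then $e:U\to G^{**}$ is a homomorphism which extends
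the canonical map $\sigma:G\to G^{**}$.

Suppose that $G\cong B^*$. Then $\sigma$ has a left inverse $r$, given by the
dual of the canonical map $B\to B^{**}$. The homomorphism $e-\sigma re$
vanishes on $G$, so it factors through $C$. It is zero, because $C^*=0$ and
$G^{**}$ embeds in a product of copies of $\bbZ$. Take $z\in U\setminus G$ and
put $a=re(z)\in G$, so that $e(z)=\sigma(a)$. Evaluating at the functionals
$k\pi_\nu\rest G$ with $k\in G_\nu^*$, we get $\pi_\nu(z)=\pi_\nu(a)$ for all
$\nu$. Hence $\pi_\nu(z)=a$ for all large $\nu$, contrary to \eqref{moves}.
So $G$ is not a dual group.

Finally, if $\omega_1\setminus S$ is stationary, then $O$ is stationary for
every filtration of $G$. By Claim \ref{dual}(a), $G$ has no coherent system
with respect to any of them.
\end{PROOF}

\end{document}
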